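\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Metric spaces of branches on normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a branch on a normal complex surface singularity $S$, and put
$U_L(A,B)=(L\cdot A)(L\cdot B)(A\cdot B)^{-1}$ for distinct branches $A,B\neq L$.
It is known that $U_L$ is an ultrametric exactly when the dual graphs of $S$ are trees.
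We prove that on every $S$ the ultrametric inequality holds up to the factor
$(2+\sqrt{\tau+4})/4$, where $\tau\le\det(S)$ is an invariant of the cycles of the dual graph
which vanishes for trees. We determine when this factor is optimal.
We show that $U_L$ is a metric whenever $\det(S)\le 32$, and that $32$ is the best bound.
If no two cycles share an edge, $U_L$ is a metric if and only if $\tau\le 32$.
For the analogous function built from multiplicities, we characterize all the singularities on
which it is an ultrametric, and the arborescent ones on which it is a metric.
The proofs rest on a four-point inequality for Green functions of graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu obtained in \cite[Theorem 85]{GGP}
the following extension of a theorem of P\l oski \cite{P} on plane branches:

\begin{quotation}
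{\em Let $S$ be a normal surface singularity whose good resolutions have trees as dual graphs,
and let $L$ be a branch on it. The formulae
\[
U_L(A,B):=\frac{(L\cdot A)(L\cdot B)}{A\cdot B}\quad (A\neq B),\qquad U_L(A,A):=0
\]
define an ultrametric on the set of branches other than $L$.}
\end{quotation}

Such singularities are called \emph{arborescent}. Together with Ruggiero, the same authors later
showed that $U_L$ is never an ultrametric on a non-arborescent singularity
\cite[Theorem 1.46]{GGPR}. They also showed that it remains one on the sets of branches which satisfy
a topological condition in the dual graph \cite[Theorem 1.42]{GGPR}; see the survey \cite{PP}.
These results say nothing about the size of the failure. By \cite[Section 6]{GGP}, even the triangle
inequality may fail, and the first open problem listed there is to determine when it holds.

\medskip
We give a form of the theorem which needs no hypothesis on $S$. For a cycle $\gamma$ of a weighted
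dual graph $\Gamma$ of $S$, let $\Gamma-\gamma$ be the graph obtained by deleting the vertices of
$\gamma$, and put:
\[
\tau(S):=\max_\gamma\frac{\det(\Gamma)}{\det(\Gamma-\gamma)},
\]
with $\tau(S):=0$ when there is no cycle. This number does not depend on the resolution, and it is at
most $\det(S):=\det(\Gamma)$. Our main result is (see Theorem \ref{thm:main}):

\begin{quotation}
{\em Let $L$ be a branch on any normal surface singularity $S$, and let
$K=\frac14\big(2+\sqrt{\tau(S)+4}\big)$. Then, for all branches $A,B,C\ne L$:
\[
U_L(A,B)\le K\max\{U_L(A,C),U_L(B,C)\}.
\]
Moreover, $U_L^p$ is a metric for every $p>0$ with $K^p\le2$, and there is an ultrametric $U^*$
such that $U^*\le U_L\le(2K-1)\,U^*$.}
\end{quotation}

The theorem of \cite{GGP} is the case $\tau(S)=0$. Call a cycle \emph{isolated} if it shares no edge
with another cycle, and call $\Gamma$ a \emph{cactus} if all its cycles are isolated. We determine the
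cases of equality (see Theorem \ref{thm:sharp}):

\begin{quotation}
{\em Assume that $S$ is not arborescent. If the maximum defining $\tau(S)$ is reached at an isolated
cycle, the three assertions above are optimal for every $L$. Otherwise all three hold with a smaller $K$.}
\end{quotation}

As $K\le2$ means that $\tau(S)\le32$, this solves the problem of \cite{GGP} for cacti
(see Corollary \ref{cor:32}):

\begin{quotation}
{\em If $\det(S)\le32$, then $U_L$ is a metric for every $L$, and $32$ cannot be replaced by $33$.
If $\Gamma$ is a cactus, then $U_L$ is a metric if and only if $\tau(S)\le32$.}
\end{quotation}

The function $U_O$ is defined like $U_L$, with the multiplicity $m_O(A)$ in place of $L\cdot A$. It is
shown in \cite[Section 4.2]{GGP} to be an ultrametric when $S$ is arborescent and has an irreducible
generic hyperplane section. The third problem of \cite{GGP} asks for the exact condition, which is the
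following (see Theorem \ref{thm:Oultra}):

\begin{quotation}
{\em $U_O$ is an ultrametric if and only if $S$ is arborescent and its maximal ideal has exactly one
Rees valuation.}
\end{quotation}

The fourth problem asks when $U_O$ is a metric. Theorem \ref{thm:Ometric} answers it in closed form for
all arborescent singularities. For instance, on $A_n$ this happens exactly when $n\le3$.

For arbitrary dual graphs we do not obtain a closed form for the metric property. The condition
$\tau(S)\le32$ is not necessary in general, as we show by settling an example left undecided in
\cite{GGP} (Example \ref{ex:56}). What we prove in that generality is a finer sufficient condition, a
necessary condition with the same threshold (Proposition \ref{prop:nec}), and an exact criterion
consisting of finitely many polynomial inequalities (Proposition \ref{prop:finite}).

\medskip
Our method is to view $1/U_L$ and $1/U_O$ as Green functions of electrical networks. Several
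ingredients are borrowed. The edge lengths which we use come from Favre and Jonsson \cite{FJ,J}, and
were used on singular surfaces in \cite{BFP,C}. Green functions of metrized graphs are classical
\cite{BR}. In potential theory the normalization defining $1/U_L$ is that of the Na\"{\i}m kernel, whose
quasi-metric property on domains is studied in \cite{KV}. Lemma \ref{lem:basic}(2) is the inequality of
Gignac and Ruggiero \cite[Proposition 1.10]{GR}, and Lemma \ref{lem:moves} plays the role of the
brick-vertex tree of \cite{GGPR}. The main new steps are Lemmas \ref{lem:four} and \ref{lem:det}.

\medskip
Section \ref{sec:rem} recalls the intersection theory which we need and defines the invariants.
Section \ref{sec:net} deals with networks. Section \ref{sec:main} contains the proofs of the theorems
stated above. Section \ref{sec:persp} gives the general criterion, examples and open problems.

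\section{A reminder on intersection numbers and dual graphs}\label{sec:rem}

In this section we fix notations and introduce two invariants of the cycles of a dual graph.

\medskip
Let $(S,O)$ be a germ of normal complex surface, and let $\cB(S)$ be its set of branches.
A \textbf{good resolution} $\pi$ has a non-empty exceptional divisor $E=\bigcup_{v\in\cV}E_v$ with simple
normal crossings. Its dual graph $\Gamma$ has vertex set $\cV$ and one edge for each double point of $E$.
We use the following standard facts (see \cite[Section 2]{GGP}).

\begin{itemize}
\item The graph $\Gamma$ is connected and the matrix $(-E_u\cdot E_v)$ is positive definite. Its
determinant $\det(\Gamma)=\det(S)$ does not depend on $\pi$.
\item The entries $\br{u,v}$ of the inverse matrix are positive, and do not depend on the resolution on
which $E_u$ and $E_v$ appear.
\item If $\pi$ is an embedded resolution of a branch $A$, the strict transform of $A$ meets a single
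component $E_a$. We say that $a$ \textbf{represents} $A$. If $A\ne B$ and $\pi$ is an embedded
resolution of $A+B$, then Mumford's intersection number is $A\cdot B=\br{a,b}$.
\item Every vertex represents infinitely many branches with disjoint strict transforms.
\item Any two good resolutions are dominated by a third, obtained from each of them by blowing up points.
\end{itemize}

Blowing up a double point of $E$ subdivides an edge of $\Gamma$, and blowing up a smooth point of $E$
adds a pendant edge. Hence the \textbf{cycles} (simple closed curves) of the various dual graphs
correspond to each other. Note that two parallel edges form a cycle. A cycle $\gamma$ is isolated if and
only if each connected component of its complement is attached to $\gamma$ at a single point.

\begin{definition}
For a cycle $\gamma$, put $\tau(\gamma):=\det(\Gamma)/\det(\Gamma-\gamma)$. Here $\det(\Gamma-\gamma)$ is
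the principal minor of $(-E_u\cdot E_v)$ on the vertices outside $\gamma$, the empty minor being $1$.
Let $\tau(S)$ be the maximum of the numbers $\tau(\gamma)$, or $0$ if there is no cycle.
\end{definition}

\begin{lemma}
The numbers $\tau(\gamma)$ do not depend on the resolution, and $\tau(S)\le\det(S)$.
\end{lemma}

\begin{proof}
After a blow-up, the new vertex $w$ has diagonal entry $1$, and the Schur complement of this entry is the
old matrix. So a principal minor involving $w$ equals the old minor on the remaining vertices. This gives
the invariance if $w\notin\gamma$. If $w\in\gamma$, both its neighbours lie on $\gamma$, and
$\Gamma-\gamma$ is unchanged. Finally, $\det(\Gamma-\gamma)$ is a positive integer.
\end{proof}

\begin{definition}
Put $\Delta(u,v):=\sqrt{\br{u,u}\br{v,v}}\,/\br{u,v}\ge1$. Let $\Delta(S)$ be the supremum of
$\Delta(u,v)$ over all pairs of vertices lying on a common cycle in some good resolution, or $1$ if $S$
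is arborescent.
\end{definition}

The number $2\log\Delta(u,v)$ is the \emph{angular distance} of \cite{GR,GGPR}.

\section{Generalities on networks}\label{sec:net}

This section involves no singularities. After recalling the basic properties of Green functions, we prove
the four-point inequality, and we bound its right-hand side by determinants.

\subsection{The Green function}

\begin{definition}
A \textbf{network} $N$ is a finite connected graph without loops, whose edges $e$ are segments of lengths
$\ell_e>0$, and whose vertices $v$ carry numbers $g_v\ge0$, not all zero. A vertex is \textbf{grounded} if
$g_v>0$. The \textbf{matrix} $M$ of $N$ is that of the positive definite form
\[
\sum_{e=[uv]}\frac{(\phi(u)-\phi(v))^2}{\ell_e}+\sum_v g_v\,\phi(v)^2 .
\]
The \textbf{Green function} of $N$ is $f(u,v):=(M^{-1})_{uv}$.
\end{definition}

Subdivide an edge by a new ungrounded vertex. Minimizing the new form in the new variable gives back the
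old form, so $f$ is unchanged on the old vertices. Therefore $f$ is defined on all of $N\times N$, and
\emph{any finitely many points may be treated as vertices}.

The function $f(\cdot,y)$ is affine on the edges, except for a break at $y$. Solving for the new variables
gives the following \textbf{interpolation formula}. If $x$ and $y$ have parameters $s,t\in[0,1]$ on edges
$e,e'$, then $f(x,y)$ is the bi-affine interpolation of the values of $f$ at the ends of $e$ and $e'$,
increased by $\ell_e\,s(1-t)$ if $e=e'$ and $s\le t$. In particular $f$ is continuous.

The row sums of $M$ are the numbers $g_v$. Hence:
\begin{equation}\label{eq:one}
\sum_r g_r\,f(x,r)=1\qquad\text{for all }x\in N .
\end{equation}
If there is only one grounded vertex $l$, this says that $f(\cdot,l)$ is constant.

We say that $z$ \textbf{separates} $x$ from $y$ if every path from $x$ to $y$ contains $z$. This includes
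the cases $z=x$ and $z=y$.

\begin{lemma}\label{lem:basic}
The function $f$ is positive and has the following properties.
\begin{enumerate}
\item If $T$ is a non-empty set of vertices, there are numbers $H_{xt}\ge0$ and $f_T(x,y)\ge0$ such that
$H_{st}=\delta_{st}$ for $s,t\in T$ and
\[
f(x,y)=\sum_{s,t\in T}H_{xs}\,f(s,t)\,H_{yt}+f_T(x,y).
\]
One has $f_T(x,y)>0$ exactly when $x,y$ lie in the same component of $N\setminus T$.
\item $f(x,z)f(z,y)\le f(z,z)f(x,y)$, with equality if and only if $z$ separates $x$ from $y$.
\item $f(x,z)\le f(z,z)$, with equality if and only if $z$ separates $x$ from every grounded vertex.
\item If $z$ separates $x$ from $y$, then $f(x,y)\le f(z,y)$. Equality holds if $z$ also separates $x$
from every grounded vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive definite matrix with non-positive off-diagonal entries may be written $c(I-B)$, where $c>0$ and
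$B$ is non-negative of spectral radius less than $1$. Its inverse $c^{-1}\sum B^n$ is non-negative, and an
entry is positive exactly when its two indices are connected in the graph of the matrix. This applies to
$M$, and to its principal submatrix $M_W$ on the complement $W$ of $T$.

Point (1) is then the formula for the inverse of a block matrix, with $H=-M_W^{-1}M_{WT}$ on $W\times T$,
and with $f_T=M_W^{-1}$ extended by zero. Point (2) is the case $T=\{z\}$, in which
$H_{xz}=f(x,z)/f(z,z)$. By \eqref{eq:one} and (2),
\[
f(x,z)=\sum_r g_r f(x,z)f(z,r)\le f(z,z)\sum_r g_rf(x,r)=f(z,z),
\]
which gives (3). Point (4) follows from (2) and (3).
\end{proof}

\subsection{The four-point inequality}

For $a,b\in N$, put $\Delta(a,b):=\sqrt{f(a,a)f(b,b)}\,/f(a,b)$.

\begin{lemma}\label{lem:four}
Let $a,b,c,l\in N$ with $a\ne b$, and put
\[
\lambda:=\frac{f(a,c)f(b,l)}{f(a,b)f(c,l)},\qquad \mu:=\frac{f(b,c)f(a,l)}{f(a,b)f(c,l)} .
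\]
If $\lambda,\mu\ge1$, then
\[
\sqrt{\lambda\mu}+\sqrt{(\lambda-1)(\mu-1)}\le\Delta(a,b).
\]
If two distinct components of $N\setminus\{a,b\}$ are each adjacent to both $a$ and $b$, then $c$ and $l$
may be chosen so that $\lambda=\mu=\frac12(1+\Delta(a,b))$.
\end{lemma}

\begin{proof}
Put $q:=1/\Delta(a,b)\in(0,1)$, and apply Lemma \ref{lem:basic}(1) to $T=\{a,b\}$. With
$\alpha:=H_{ca}\sqrt{f(a,a)}$ and $\beta:=H_{cb}\sqrt{f(b,b)}$, we get
\begin{equation}\label{eq:ab}
f(a,c)=\sqrt{f(a,a)}\,(\alpha+q\beta),\qquad f(b,c)=\sqrt{f(b,b)}\,(q\alpha+\beta).
\end{equation}
Define $\alpha',\beta'$ in the same way from $l$. Then
\[
f(c,l)\ge G:=\alpha\alpha'+\beta\beta'+q(\alpha\beta'+\alpha'\beta)>0 .
\]
Put $r:=1-q^2$. Since $(\alpha+q\beta)(q\alpha'+\beta')=qG+r\alpha\beta'$, and symmetrically, we obtain
\[
\lambda\le\lambda_0:=1+\frac{r\alpha\beta'}{qG},\qquad \mu\le\mu_0:=1+\frac{r\alpha'\beta}{qG}.
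\]
Put $m:=\sqrt{\alpha\alpha'\beta\beta'}$, so that $qG\sqrt{(\lambda_0-1)(\mu_0-1)}=rm$. From
$\alpha\alpha'+\beta\beta'\ge2m$ we get $q(\alpha\beta'+\alpha'\beta)\le G-2m$. Therefore
\begin{align*}
q^2G^2\lambda_0\mu_0&=q^2G^2+rG\,q(\alpha\beta'+\alpha'\beta)+r^2m^2\\
&\le q^2G^2+rG(G-2m)+r^2m^2=(G-rm)^2 .
\end{align*}
As $G\ge rm$, it follows that $\sqrt{\lambda_0\mu_0}+\sqrt{(\lambda_0-1)(\mu_0-1)}\le1/q$. This proves
the inequality.

By \eqref{eq:ab}, $\alpha-\beta$ is a continuous function of $c$. It is positive at $a$ and negative at
$b$. Under the last hypothesis we may therefore choose $c$ in the first component with $\alpha=\beta$, and
$l$ in the second one with $\alpha'=\beta'$. Then $f(c,l)=G=2(1+q)\alpha\alpha'$, and
$\lambda=\mu=(1+q)/(2q)$.
\end{proof}

\begin{lemma}\label{lem:calc}
Let $\lambda,\mu>1$ satisfy $\sqrt{\lambda\mu}+\sqrt{(\lambda-1)(\mu-1)}\le\Delta$, and put
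$K:=(1+\Delta)/2$. Then $\min\{\lambda,\mu\}\le K$, and $\lambda^{-p}+\mu^{-p}\ge1$ for every $p>0$ with
$K^p\le2$.
\end{lemma}

\begin{proof}
Write $\lambda=\cosh^2\xi$, $\mu=\cosh^2\eta$ and $K=\cosh^2\omega$ with $\xi,\eta,\omega>0$. Then
$\Delta=\cosh2\omega$, and the hypothesis reads $\xi+\eta\le2\omega$. This gives the first assertion.

For $0<w<1$, put $\psi(w):=\operatorname{arcosh}(w^{-1/(2p)})$. One has
\[
\psi'(w)=-\frac1{2p\sqrt{\varphi(w)}},\qquad
\varphi(w):=w^2(1-w^{1/p})=\int_0^{1/p}w^{2+s}\log\frac1w\,ds .
\]
The function $w\log(1/w)/(1-w)$ is increasing, as its derivative is $(w-1-\log w)/(1-w)^2$. Comparing its
values at $w$ and $1-w$ gives $w^2\log\frac1w\le(1-w)^2\log\frac1{1-w}$ for $w\le\frac12$. Hence
$\varphi(w)\le\varphi(1-w)$ for $w\le\frac12$, and $\psi(w)+\psi(1-w)$ is minimal at $w=\frac12$.

Suppose that $\lambda^{-p}+\mu^{-p}<1$, and take $w=\lambda^{-p}$. Then
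$\xi+\eta>\psi(w)+\psi(1-w)\ge2\psi(\frac12)$. But $K^p\le2$ means that $\psi(\frac12)\ge\omega$, a
contradiction.
\end{proof}

The next lemma allows us to use Lemma \ref{lem:four} only for points $a,b$ of a common cycle. Suppose that
a component $\Omega$ of $N\setminus\{z\}$ contains $a$, but neither $b$ nor a grounded vertex. Replacing
$(a,b)$ by $(z,b)$ is called a \textbf{move}, and so is the symmetric operation on $b$.
A \textbf{$\nu$-chain} is a sequence of points $a_0,\dots,a_n$, with $n\ge1$, such that
$f(a_i,a_{i+1})\ge\nu$ for all $i$.

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item A move preserves $f(a,b)$ and the existence of a $\nu$-chain from $a$ to $b$. If
$f(a,b)<\min\{f(a,c),f(b,c)\}$, it also preserves $f(a,c)$ and $f(b,c)$.
\item If $N$ has a single grounded vertex, finitely many moves transform any pair into a pair of points
which are equal or lie on a common cycle.
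\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:basic}(4), $f(x,y)=f(z,y)$ whenever $x\in\Omega$ and $y\notin\Omega$. So $f(a,b)$ is
preserved. If $a_i$ is the last point of a $\nu$-chain lying in $\Omega$, then $z,a_{i+1},\dots,a_n$ is a
$\nu$-chain. Finally, $c\in\Omega$ would give $f(c,b)=f(z,b)=f(a,b)$. So in the last assertion
$c\notin\Omega$, and $f(a,c)=f(z,c)$.

(2) Let $a,b$ be distinct vertices on no common cycle. By Menger's theorem, either a third vertex $z$
separates them, or they are the ends of an edge lying on no cycle. In the first case one of the two
components of $N\setminus\{z\}$ containing $a$ and $b$ misses the grounded vertex, so one of $a,b$ can be
moved to $z$. In the second case the end which is not on the side of the grounded vertex can be moved to
the other end. The number of edges of a shortest path from $a$ to $b$ decreases, and we conclude by
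induction.
\end{proof}

\subsection{Determinants and cycles}

For a set of vertices or a subgraph $X$, let $D(X)$ be the principal minor of $M$ on the vertices
\emph{outside} $X$. For a subgraph, let $\Pi(X)$ be the product of the lengths of its edges. For a cycle
$\gamma$ of $N$, put
\[
\tau(\gamma):=\Pi(\gamma)\,D(\emptyset)/D(\gamma).
\]
This number is invariant under subdivision. Indeed, cut an edge of length $\ell$ into pieces of lengths
$\ell',\ell''$. The principal minors involving the new vertex are the old ones multiplied by
$\ell/(\ell'\ell'')$. This settles the case of an edge outside $\gamma$. For an edge of $\gamma$, the minor
$D(\gamma)$ is unchanged and $\Pi(\gamma)$ is divided by the same factor.

We use two classical facts \cite[Sections 0.8 and 7.8]{HJ}. The first is Jacobi's identity
$\det(f(u,v))_{u,v\in X}=D(X)/D(\emptyset)$. The second is Koteljanskii's inequality
$D(X)D(Y)\ge D(X\cup Y)D(X\cap Y)$, valid for every positive definite matrix.

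\begin{lemma}\label{lem:det}
If $a,b$ lie on a cycle $\gamma$, then $\Delta(a,b)\le\frac12\sqrt{\tau(\gamma)+4}$. The inequality is
strict if $\gamma$ is not isolated.
\end{lemma}

\begin{proof}
We may assume that $a,b$ are distinct vertices. We start from the classical path expansion
\[
f(a,b)\,D(\emptyset)=\sum_P D(P)/\Pi(P),
\]
where $P$ runs over the simple paths from $a$ to $b$. For trees it reduces to the identity of Eisenbud and
Neumann \cite[Lemma 20.2]{EN} used in \cite{GGP}. To check it, expand the $(b,a)$ cofactor of $M$ over the
permutations sending $b$ to $a$, and group them according to their cycle through $b$. This cycle follows a
path with $k$ edges from $a$ to $b$. Its sign $(-1)^k$ cancels the signs of the $k$ off-diagonal entries,
and the remaining vertices contribute $D(P)$.

Together with Jacobi's identity, this gives
\[
\Delta(a,b)^2-1=\frac{D(\{a,b\})\,D(\emptyset)}{\big(\sum_P D(P)/\Pi(P)\big)^2}.
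\]
Keep only the two arcs $P_1,P_2$ of $\gamma$ in the sum. The denominator is at least
\[
\frac{4D(P_1)D(P_2)}{\Pi(\gamma)}\ge\frac{4D(\gamma)D(\{a,b\})}{\Pi(\gamma)},
\]
by Koteljanskii's inequality. Thus $\Delta(a,b)^2-1\le\tau(\gamma)/4$.

If $\gamma$ is not isolated, some path with interior outside $\gamma$ joins two distinct points $x,y$ of
$\gamma$. There are two disjoint arcs of $\gamma$, possibly reduced to points, which join $\{a,b\}$ to
$\{x,y\}$. We obtain a third simple path from $a$ to $b$, so a positive term was discarded.
\end{proof}

\begin{lemma}\label{lem:cycle}
Assume that $N$ has a single grounded vertex $l$, and let $\gamma$ be an isolated cycle. There are a
parametrization $(x_s)_{0\le s\le1}$ of $\gamma$ and a number $\kappa>0$ such that
\[
f(x_s,x_t)=\kappa\,\big(1+\tau(\gamma)\,s(1-t)\big)\qquad\text{for }s\le t .
\]
\end{lemma}

\begin{proof}
As $\gamma$ is isolated, one of its vertices $o$ separates $l$ from all the points of $\gamma$. Let $R$ be
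the length of $\gamma$, and parametrize $\gamma$ proportionally to length, starting from $o$. Put
$\kappa:=f(o,o)$. By Lemma \ref{lem:basic}(3), $f(o,\cdot)=\kappa$ on $\gamma$.

Fix $0<t<1$. By Lemma \ref{lem:basic}(4), $f(\cdot,x_t)$ is constant on each component of
$N\setminus\gamma$ attached at a point other than $o$. The equation $Mf(\cdot,x_t)=\delta_{x_t}$ then says
that $f(\cdot,x_t)$ is affine on both arcs from $o$ to $x_t$, with slopes adding up to $1$. Hence
$f(x_s,x_t)=\kappa+Rs(1-t)$ for $s\le t$.

In the matrix $(f(u,v))$ indexed by the vertices of $\gamma$, subtract the row of $o$ from the others.
Jacobi's identity gives $D(\gamma)/D(\emptyset)=\kappa\det(F)$, where $F=(f(u,v)-\kappa)_{u,v\ne o}$. By
the previous paragraph, $F$ is the inverse of the Laplacian matrix of $\gamma$ deprived of the row and
column of $o$. The matrix-tree theorem gives $\det(F^{-1})=R/\Pi(\gamma)$. Therefore
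$\tau(\gamma)=R/\kappa$.
\end{proof}

\section{Normal surface singularities and their spaces of branches}\label{sec:main}

In this section we attach a network to a resolution, and we deduce our results on $U_L$ and $U_O$ from
those of Section \ref{sec:net}.

\subsection{The network of a resolution}

We treat the two functions together, writing $U$ for either of them. The function $U_L$ is considered on
$\cB(S)\setminus\{L\}$, and $U_O$ on $\cB(S)$.

\begin{itemize}
\item For $U_L$, a good resolution $\pi$ is \textbf{adapted} if it is an embedded resolution of $L$. We
put $k_v:=\delta_{vl}$, where $l$ represents $L$.
\item For $U_O$, it is \textbf{adapted} if the pull-back of the maximal ideal $\fm$ is of the form
$\mathcal O(-Z)$ for a divisor $Z$. We put $k_v:=-Z\cdot E_v\ge0$. The components with $k_v>0$ are those
which appear on the normalized blow-up of $\fm$. Their valuations are the \textbf{Rees valuations} of $\fm$.
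\end{itemize}

Put $h_u:=\sum_vk_v\br{u,v}$. This is the coefficient of $E_u$ in the total transform of $L$, respectively
in $Z$, so it does not depend on $\pi$. If $a$ represents $A$ (on an embedded resolution of $A+L$, in the
first case), then $h_a$ equals $L\cdot A$, respectively $m_O(A)$.

\begin{definition}
The \textbf{network $N_\pi$} of an adapted resolution is its dual graph, with lengths
$\ell_{[uv]}:=1/(h_uh_v)$ and with $g_v:=k_vh_v$.
\end{definition}

The matrix of $N_\pi$ is $(-h_uh_v\,E_u\cdot E_v)$, because both matrices have the same off-diagonal
entries and the same row sums $k_uh_u$. Consequently:
\begin{equation}\label{eq:dict}
f(u,v)=\frac{\br{u,v}}{h_uh_v},\qquad U(A,B)=\frac1{f(a,b)} .
\end{equation}
In the second formula $A\ne B$, and $\pi$ is also an embedded resolution of $A+B$ (of $A+B+L$ for $U_L$).
The factors $h_v$ cancel in $\Delta(u,v)$ and in $\tau(\gamma)$, so the definitions of Sections
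\ref{sec:rem} and \ref{sec:net} agree.

\begin{lemma}\label{lem:dense}
Let $\pi$ be an adapted resolution.
\begin{enumerate}
\item If $\pi'$ is a good resolution dominating $\pi$, then $N_{\pi'}$ is obtained from a subdivision of
$N_\pi$ by attaching trees, each at a single point. The two Green functions agree on $N_\pi$.
\item Given points $x_1,\dots,x_n\in N_\pi$, there are distinct branches $A_1,\dots,A_n$ such that
$U(A_i,A_j)$ is arbitrarily close to $1/f(x_i,x_j)$ for all $i\ne j$.
\item If $S$ is not arborescent, $\Delta(S)$ is the maximum of $\Delta(a,b)$ over the pairs of points
lying on a common cycle of $N_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blowing up a point of $E_u\cap E_v$ creates a vertex $w$ with $h_w=h_u+h_v$ and $k_w=0$. Since
$\frac1{h_uh_w}+\frac1{h_wh_v}=\frac1{h_uh_v}$, this is a subdivision of the network. Blowing up a smooth
point of $E$ adds a pendant edge, and may move the grounded vertex in the case of $U_L$. It preserves $f$
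on the old vertices by \eqref{eq:dict}, hence on the old edges by the interpolation formula. This proves (1).

Blow up all the double points, and repeat this $n$ times. Every edge then has an end at which
$h\ge(n+1)\min h$, so the lengths of the edges tend to $0$. The vertices obtained in this way are therefore
dense in $N_\pi$. Points (2) and (3) follow from this, from (1), and from the continuity of $f$.
\end{proof}

\subsection{The ultrametric inequality on an arbitrary singularity}

The following theorem is slightly stronger than the statement given in the introduction.

\begin{theorem}\label{thm:main}
Let $L$ be a branch on a normal surface singularity $S$. One has
\begin{equation}\label{eq:bound}
\Delta(S)\le\tfrac12\sqrt{\tau(S)+4}\le\tfrac12\sqrt{\det(S)+4}.
\end{equation}
Put $K(S):=\frac12(1+\Delta(S))$. The following hold on $\cB(S)\setminus\{L\}$.
\begin{enumerate}
\item Let $A,B,C$ be distinct, and assume that $\lambda:=U_L(A,B)/U_L(A,C)$ and $\mu:=U_L(A,B)/U_L(B,C)$
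are both greater than $1$. Then
\[
\sqrt{\lambda\mu}+\sqrt{(\lambda-1)(\mu-1)}\le\Delta(S).
\]
\item $U_L(A,B)\le K(S)\max\{U_L(A,C),U_L(B,C)\}$ for all $A,B,C$.
\item $U_L^p$ is a metric for every $p>0$ with $K(S)^p\le2$. In particular, $U_L$ is a metric if
$\Delta(S)\le3$.
\item There is an ultrametric $U^*$ such that $U^*\le U_L\le\Delta(S)\,U^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequalities \eqref{eq:bound} follow from Lemmas \ref{lem:det} and \ref{lem:dense}(3).

\medskip\noindent\textbf{Proof of (1).}
Work on an embedded resolution of $A+B+C+L$. By \eqref{eq:dict}, $\lambda=f(a,c)/f(a,b)$ and
$\mu=f(b,c)/f(a,b)$. By Lemma \ref{lem:moves}, we may replace $a,b$ by points which are equal or lie on a
common cycle, without changing $\lambda$ and $\mu$. They are not equal, because $f(a,c)\le f(a,a)$ and
$\lambda>1$. As $f(\cdot,l)$ is constant, $\lambda$ and $\mu$ are the numbers of Lemma \ref{lem:four}, and
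we conclude from $\Delta(a,b)\le\Delta(S)$.

\medskip\noindent\textbf{Proof of (2) and (3).}
The required inequalities are obvious unless $A,B,C$ are distinct and $\lambda,\mu>1$. In that case they
follow from (1) and Lemma \ref{lem:calc}.

\medskip\noindent\textbf{Proof of (4).}
We use the subdominant ultrametric. Let $U^*(A,B)$ be the infimum of $\max_iU_L(A_i,A_{i+1})$ over the
finite sequences $A=A_0,\dots,A_n=B$. The function $U^*$ is symmetric, satisfies the ultrametric
inequality, and is at most $U_L$. It remains to show that
\[
U_L(A,B)\le\Delta(S)\max_iU_L(A_i,A_{i+1}),
\]
and we may assume the $A_i$ distinct. Denote the maximum by $1/\nu$. On an embedded resolution of
$L+\sum A_i$, the representing vertices form a $\nu$-chain from $a$ to $b$. By Lemma \ref{lem:moves}, we
may assume that $a,b$ are equal or lie on a common cycle. Lemma \ref{lem:basic}(3), applied to the first
and last steps of the chain, gives $f(a,a)\ge\nu$ and $f(b,b)\ge\nu$. Therefore
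$\nu\le\sqrt{f(a,a)f(b,b)}\le\Delta(S)f(a,b)$.
\end{proof}

\subsection{Optimality and the number 32}

\begin{theorem}\label{thm:sharp}
Let $L$ be a branch on a non-arborescent singularity $S$.
\begin{enumerate}
\item Assume that $\tau(S)=\tau(\gamma)$ for an isolated cycle $\gamma$. Then
$\Delta(S)=\frac12\sqrt{\tau(S)+4}$. The constants in points \textup{(2)} and \textup{(4)} of Theorem
\ref{thm:main} cannot be decreased, and $U_L^p$ is not a metric if $K(S)^p>2$.
\item Otherwise, $\Delta(S)<\frac12\sqrt{\tau(S)+4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\tau:=\tau(\gamma)$, $\sigma:=(2+\sqrt{\tau+4})^{-1}<\frac14$ and $K:=1/(4\sigma)$, so that
$\tau\sigma^2=1-4\sigma$. With the notations of Lemma \ref{lem:cycle}, take $a=x_\sigma$, $c=x_{1/2}$ and
$b=x_{1-\sigma}$. Then
\[
\frac{f(a,c)}{f(a,b)}=\frac{f(b,c)}{f(a,b)}=\frac{1+\tau\sigma/2}{1+\tau\sigma^2}=K .
\]
By Lemma \ref{lem:dense}(2), there are triples of branches for which $\lambda$ and $\mu$ are arbitrarily
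close to $K$. So the constant in Theorem \ref{thm:main}(2) cannot be smaller than $K$, and $U_L^p$ is not
a metric if $K^p>2$. As $K(S)\le K$ by \eqref{eq:bound}, we get $K(S)=K$ and
$\Delta(S)=2K-1=\frac12\sqrt{\tau+4}$.

Suppose now that $U^*\le U_L\le\Lambda U^*$ for an ultrametric $U^*$. Then
$U_L(A_0,A_n)\le\Lambda\max_iU_L(A_i,A_{i+1})$ for every sequence of branches. Apply this to branches
approximating a fine subdivision of the arc $(x_s)_{\sigma\le s\le1-\sigma}$. On this arc
$f(x_s,x_s)\ge\kappa(1+\tau\sigma(1-\sigma))$, so in the limit
\[
\Lambda\ge\frac{1+\tau\sigma(1-\sigma)}{1+\tau\sigma^2}=2K-1 .
\]

(2) By Lemma \ref{lem:dense}(3), $\Delta(S)=\Delta(a,b)$ for two points of some cycle $\gamma$. Either
$\gamma$ is not isolated or $\tau(\gamma)<\tau(S)$. In both cases Lemma \ref{lem:det} gives the strict
inequality.
\end{proof}

\begin{corollary}\label{cor:32}
\begin{enumerate}
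\item If $\tau(S)\le32$, and in particular if $\det(S)\le32$, then $U_L$ is a metric for every $L$.
\item If $\Gamma$ is a cactus and $L$ is any branch, then $U_L$ is a metric if and only if $\tau(S)\le32$.
For a cusp singularity, the condition is $\det(S)\le32$.
\item For every integer $d\ge1$ there is a singularity with $\det(S)=d$ for which both inequalities in
\eqref{eq:bound} are equalities. If $d\ge33$, no $U_L$ is a metric on it.
\end{enumerate}
\end{corollary}

\begin{proof}
One has $\frac12\sqrt{\tau+4}\le3$ exactly when $\tau\le32$, so Theorems \ref{thm:main} and
\ref{thm:sharp} give (1) and (2). Note that the minimal good resolution of a cusp has a cycle as dual
graph, whence $\tau(S)=\det(S)$. For (3), take two curves of self-intersections $-1$ and $-d-4$ meeting
transversally at two points. This configuration is negative definite of determinant $d$, so it contracts
to a normal singularity by Grauert's criterion \cite{G}.
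\end{proof}

For arbitrary graphs, the sufficient condition $\Delta(S)\le3$ has the following partial converse.

\begin{proposition}\label{prop:nec}
Assume that $U_L$ is a metric for every $L$. Let $a,b$ be two vertices of a dual graph $\Gamma$ such that
two components of $\Gamma\setminus\{a,b\}$ are each adjacent to both $a$ and $b$, for instance the ends of
an edge of a cycle. Then $\Delta(a,b)\le3$.
\end{proposition}

\begin{proof}
The resolution is adapted to some branch, which makes $\Gamma$ a network. If $\Delta(a,b)>3$, Lemma
\ref{lem:four} gives points $c,l$ with $\lambda=\mu>2$. By density, we still have $\lambda,\mu>2$ for
nearby vertices $c,l$ of a higher resolution. Choose branches $A,B,C,L$ with disjoint strict transforms,
represented by $a,b,c,l$. The factors $h_v$ cancel in $\lambda$ and $\mu$, so
$\lambda=U_L(A,B)/U_L(A,C)$ and $\mu=U_L(A,B)/U_L(B,C)$. This contradicts the triangle inequality.
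\end{proof}

\subsection{The function defined by multiplicities}

\begin{theorem}\label{thm:Oultra}
The function $U_O$ is an ultrametric on $\cB(S)$ if and only if $S$ is arborescent and $\fm$ has exactly
one Rees valuation. More generally, if $\fm$ has exactly one Rees valuation, then Theorems \ref{thm:main}
and \ref{thm:sharp} hold for $U_O$.
\end{theorem}

\begin{proof}
If there is one Rees valuation, the networks $N_\pi$ have a single grounded vertex. This is the only
property of $U_L$ used in the proofs of those theorems. In particular, $U_O$ is then an ultrametric if $S$
is arborescent.

Conversely, assume that $N_\pi$ has a cycle or two grounded vertices. Choose an edge $e=[uv]$ on a cycle
or, if there is no cycle, on the path between two grounded vertices. Each of $u,v$ is joined to a grounded
vertex by a path avoiding the interior of $e$. Take distinct points $u,a,c,b,v$ in this order on $e$. By
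Lemma \ref{lem:basic}(3), $f(v,a)<f(a,a)$. As $f(\cdot,a)$ is affine between $a$ and $v$, we get
$f(a,b)<f(a,c)$. Symmetrically, $f(a,b)<f(b,c)$. By Lemma \ref{lem:dense}(2), $U_O$ is not an ultrametric.
\end{proof}

The theorem applies, for instance, to the normal cone over any smooth projectively normal curve. The
generic hyperplane section of such a cone is reducible as soon as the degree is at least $2$.

Assume now that $S$ is arborescent, and fix a resolution adapted to $U_O$. Let $\cR$ be the set of
vertices with $k_v>0$. For $a\in\cR$ and an edge $e$, put
\[
\theta_e(a):=\frac1{h_a}\sum_r k_r\br{a,r}=\sum_r g_rf(a,r),
\]
where $r$ runs over the elements of $\cR$ lying on the other side of $e$ from $a$. We write $[ab]$ for the
geodesic from $a$ to $b$.

\begin{theorem}\label{thm:Ometric}
On an arborescent singularity, $U_O$ is a metric if and only if
\begin{equation}\label{eq:theta}
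\sqrt{\theta_e(a)}+\sqrt{\theta_e(b)}\ge1\qquad\text{for all }a,b\in\cR\text{ and all edges }e\subset[ab].
\end{equation}
\end{theorem}

\begin{proof}
A blow-up changes neither $\cR$, nor the numbers $k_r,h_r,\br{r,r'}$ on $\cR$, nor the non-trivial
partitions of $\cR$ defined by edges. So \eqref{eq:theta} does not depend on the resolution. By
\eqref{eq:dict} and Lemma \ref{lem:dense}(2), it is enough to show that \eqref{eq:theta} holds if and only
if $1/f$ satisfies the triangle inequality on the tree $N_\pi$.

Let $a,b\in\cR$, let $e\subset[ab]$ be an edge, and let $c\in[ab]$. Put $\lambda:=f(a,c)/f(a,b)$ and
$\mu:=f(b,c)/f(a,b)$, and write $\theta_a,\theta_b$ for $\theta_e(a),\theta_e(b)$. We claim that
\begin{equation}\label{eq:line}
\theta_b\lambda+\theta_a\mu\ge1,\qquad\text{with equality if }c\in e .
\end{equation}
Indeed, Lemma \ref{lem:basic}(2) gives $f(a,c)f(c,b)=f(c,c)f(a,b)$ and $f(r,c)f(c,b)\le f(c,c)f(r,b)$.
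Hence $f(r,c)\le\lambda f(r,b)$, with equality if $c\in e$ and $r$ is on the side of $a$. Use this for the
grounded vertices $r$ on the side of $a$, use the symmetric inequality for the others, and apply
\eqref{eq:one} at $c$.

\medskip\noindent\textbf{The condition is sufficient.}
Let $a,b,c\in N_\pi$ be arbitrary. We want $1/f(a,b)\le1/f(a,c)+1/f(b,c)$. By Lemma \ref{lem:basic}(4), we
may replace $c$ by its projection on $[ab]$. By Lemma \ref{lem:basic}(2), the inequality then becomes
\[
f(c,c)\le f(a,c)+f(b,c).
\]
This is clear from Lemma \ref{lem:basic}(3) if $c$ separates $a$, or $b$, from every grounded vertex.

Otherwise the component $\Omega$ of $N_\pi\setminus\{c\}$ containing $a$ contains a grounded vertex. On
$\Omega$, the function $f(\cdot,c)$ is at most $f(c,c)$, and its value at an ungrounded vertex is a
weighted mean of the neighbouring values. Its minimum on $\Omega$ is therefore reached at a grounded
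vertex. So we may assume that $a\in\cR$, and likewise that $b\in\cR$. Choose an edge $e\subset[ab]$
containing $c$. By \eqref{eq:line} and the Cauchy--Schwarz inequality,
\[
\frac1\lambda+\frac1\mu=\Big(\frac1\lambda+\frac1\mu\Big)(\theta_b\lambda+\theta_a\mu)
\ge\big(\sqrt{\theta_a}+\sqrt{\theta_b}\big)^2\ge1 .
\]

\medskip\noindent\textbf{The condition is necessary.}
Suppose that $\sqrt{\theta_a}+\sqrt{\theta_b}<1$ for some $a,b,e$. Then
$1-\theta_a>\sqrt{\theta_b}>\sqrt{\theta_a\theta_b}$. At $c=a$ one has $\mu=1$, so \eqref{eq:line} gives
$\lambda/\mu\ge(1-\theta_a)/\theta_b>\sqrt{\theta_a/\theta_b}$. Symmetrically,
$\lambda/\mu<\sqrt{\theta_a/\theta_b}$ at $c=b$. Hence $\lambda/\mu=\sqrt{\theta_a/\theta_b}$ at some point
$c\in[ab]$. At this point
\[
\frac1\lambda+\frac1\mu\le\Big(\frac1\lambda+\frac1\mu\Big)(\theta_b\lambda+\theta_a\mu)
=\big(\sqrt{\theta_a}+\sqrt{\theta_b}\big)^2<1 ,
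\]
and the triangle inequality fails.
\end{proof}

\begin{example}
The minimal resolution of a rational double point is adapted, and $Z$ is its fundamental cycle \cite{A}.
For $A_1$, $D_n$, $E_6$, $E_7$ and $E_8$ there is one Rees valuation, so $U_O$ is an ultrametric. For $A_n$
with $n\ge2$, the set $\cR$ consists of the two ends $a,b$ of the chain. One has $k_a=k_b=h_a=h_b=1$ and
$\br{a,b}=1/(n+1)$, so \eqref{eq:theta} reads $2\ge\sqrt{n+1}$. Thus $U_O$ is a metric but not an
ultrametric on $A_2$ and $A_3$, and it is not a metric on $A_n$ for $n\ge4$.
\end{example}

\section{Perspectives on arbitrary dual graphs}\label{sec:persp}

In this section we show that the metric property can always be decided on a single resolution. We then
return to the two examples of \cite{GGP}, and we state what remains open.

\subsection{A finite criterion}

\begin{proposition}\label{prop:finite}
Let $U$ be $U_L$ or $U_O$, and let $\pi$ be any adapted resolution. Then $U$ is a metric if and only if
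\[
f(a,c)f(b,c)\le f(a,b)\big(f(a,c)+f(b,c)\big)\qquad\text{for all }a,b,c\in N_\pi .
\]
\end{proposition}

\begin{proof}
The condition is necessary by Lemma \ref{lem:dense}(2). Conversely, if $U$ is not a metric, the inequality
fails for three vertices $a,b,c$ of some $N_{\pi'}$, where $\pi'$ dominates $\pi$. In particular
$f(a,b)<\min\{f(a,c),f(b,c)\}$. Moves preserve these three numbers, so they can never make $a$ and $b$
equal.

We claim that moves bring $a$ and $b$ into $N_\pi$. For $U_L$ this follows from Lemma \ref{lem:moves}(2),
as all cycles lie in $N_\pi$. For $U_O$, the trees attached to $N_\pi$ contain no grounded vertex outside
$N_\pi$. The points $a,b$ cannot lie in the same component of $N_{\pi'}\setminus N_\pi$, since both could
then be moved to the median of $a$, $b$ and the attaching point. So each of them which lies outside $N_\pi$
can be moved to its attaching point.

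Finally, if $c\notin N_\pi$, replace it by its attaching point. By Lemma \ref{lem:basic}(4), this does not
decrease $f(a,c)$ or $f(b,c)$, so the inequality still fails.
\end{proof}

By the interpolation formula, the criterion consists of finitely many polynomial inequalities in three
variables, with rational coefficients, each required on a rational polytope. It depends only on the
weighted graph and on the numbers $k_v$, and it is decidable by Tarski's theorem \cite{T}.

\subsection{Two examples}

\begin{example}\label{ex:56}
In the first example of \cite[Section 6.1]{GGP}, it is left open whether $U_L$ is a metric. The matrix
$(-E_u\cdot E_v)$ and its inverse are, in the order $a,b,c,l$:\footnote{The figure in \cite{GGP}
interchanges the weights of $b$ and $c$. The matrix used here is the one which yields the determinant and
the intersection numbers listed there.}
\[
\begin{pmatrix}4&-1&-2&-3\\-1&5&-1&-2\\-2&-1&6&-1\\-3&-2&-1&7\end{pmatrix},\qquad
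\frac1{56}\begin{pmatrix}170&98&92&114\\98&70&56&70\\92&56&60&64\\114&70&64&86\end{pmatrix}.
\]
A cycle passes through all four vertices, so $\tau(S)=\det(S)=56$. For all vertices $u,v$ one has
$\br{u,v}\ge1$ and $\Delta(u,v)\le2$. The first inequality means that $\ell_{[uv]}\le f(u,v)$.

Let $\rho$ be the function, affine on the edges, with $\rho(u)=\sqrt{f(u,u)}$ at the vertices. The
interpolation formula gives $f(x,x)\le\frac32\rho(x)^2$ and $f(x,y)\ge\frac12\rho(x)\rho(y)$ for all points
$x,y$. Hence $\Delta(S)\le3$. By Theorem \ref{thm:main}, $U_L$ is a metric for every branch $L$. In
particular, the condition $\tau(S)\le32$ is not necessary outside the class of cacti.
\end{example}

\begin{example}
In the second example of \cite[Section 6.1]{GGP}, the pair $\{c,l\}$ satisfies the hypothesis of
Proposition \ref{prop:nec}, and $\Delta(c,l)=115/35>3$. The ratio $75/35$ between the values of $U_L$ found
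there equals $\frac12(1+\Delta(c,l))$. So that example is a case of equality in Lemma \ref{lem:four}.
\end{example}

\subsection{Some open problems}

\begin{enumerate}
\item[1.] \emph{Is there a closed form of Proposition \ref{prop:finite} for $U_L$ when the dual graph is
not a cactus, for instance for a cycle with one chord?}
\item[2.] \emph{Is there a closed form for $U_O$ on cacti, when $\fm$ has several Rees valuations? It would
contain both Corollary \ref{cor:32}(2) and Theorem \ref{thm:Ometric}.}
\end{enumerate}

\end{document}
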